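\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The intermediate phase on quad-trees]{On the intermediate phase of percolation and the Ising model on quad-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quad-tree of Kendall and Wilson is the tree of dyadic cubes in $\mathbb R^d$, with extra edges between adjacent cubes of equal size. For bond percolation and the Ising model on this graph, an intermediate phase was known to exist when the extra edges are sufficiently weak. We prove that it exists in every dimension and for every subcritical strength of the extra edges, and that it begins exactly at the critical curve. In this phase there are infinitely many infinite clusters, and the free Ising state is not a mixture of the plus and minus states. The main step is to show that the critical two-point function is a bounded operator on $\ell^2$. The model is not quasi-transitive, and the proof uses self-similarity in place of transitivity.
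\end{abstract}

\maketitle

\section{\bf Introduction}

Consider the dyadic cubes of $\mathbb R^d$ as the vertices of a graph. Join each cube to its $2^d$ children by \emph{vertical} edges, and to its $2d$ neighbors of the same size by \emph{horizontal} edges. Kendall and Wilson \cite{KW} studied bond percolation and the Ising model on this \emph{quad-tree} in connection with multiresolution image analysis, giving a parameter $\lambda$ to the horizontal edges and a parameter $\tau$ to the vertical ones. They showed that if $2^{-d}<\tau<2^{(1-d)/2}$ and $\lambda$ is sufficiently small, then percolation has infinitely many infinite clusters, and they transferred their bounds to the Ising model by the random-cluster representation. The method is a perturbation of the tree $\lambda=0$. It leaves open the shape of the phase diagram: does the intermediate phase persist for all $\lambda$ below the critical value $\lambda_c$ of $\Z^d$, or can the model pass directly from disorder to complete order?

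The same question has a long history on graphs with more symmetry. An intermediate phase was found on the product of a tree with $\Z$ by Grimmett and Newman \cite{GN} for percolation, and by Newman and Wu \cite{NW} for the Ising model, again for restricted parameters. Benjamini and Schramm \cite{BS} conjectured that percolation has such a phase on every nonamenable quasi-transitive graph. Hutchcroft proved this for graphs with a nonunimodular quasi-transitive group of automorphisms \cite{H2} and for quasi-transitive hyperbolic graphs \cite{H1}. A proof of the full conjecture for bond percolation appears in the recent preprint \cite{O}.

None of these theorems covers the quad-tree. Two adjacent cubes can have their first common ancestor any number of levels above them, so the symmetries of the model have infinitely many orbits. Moreover, a single level is already nearly critical when $\lambda$ is close to $\lambda_c$. In this paper we settle the question for both models, in all dimensions and for all $\lambda<\lambda_c$.

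Fix $d\ge1$. We identify the cube $2^{-n}(x+[0,1]^d)$ with the pair $(n,x)\in\Z\times\Z^d$, and call $L_n=\{n\}\times\Z^d$ the $n$-th level.

\begin{defn} {\rm (Quad-trees)}
The graph $Q$ has vertex set $\Z\times\Z^d$. Its vertical edges join $(n,x)$ to $(n+1,2x+i)$ for $i\in\{0,1\}^d$, and its horizontal edges join $(n,x)$ to $(n,y)$ for $|x-y|_1=1$. We let $H$ be the subgraph induced on $\bigcup_{n\ge0}L_n$, and $X$ the subgraph induced on $o=(0,0)$ and its descendants.
\end{defn}

The rooted graph $X$ is an augmented tree of the unit cube, in the terminology of Kaimanovich \cite{K}. We write $X_n=X\cap L_n$.

Let $0\le\lambda<1$ and $0\le\tau<1$. In \emph{percolation}, the horizontal and vertical edges are open independently with probabilities $\lambda$ and $\tau$. In the \emph{Ising model} there is no external field, and the horizontal and vertical couplings $J_h,J_v$ are given by $\lambda=1-e^{-2J_h}$ and $\tau=1-e^{-2J_v}$. For each model, $\lambda_c$ denotes its critical value on $\Z^d$, with $\lambda_c=1$ if $d=1$.

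For $\Lambda\subset Q$, the \emph{two-point function} $G_\Lambda(x,y)$ is the probability that $x$ and $y$ are connected in $\Lambda$ for percolation, and is the correlation $\langle\sigma_x\sigma_y\rangle$ in the free state on $\Lambda$ for the Ising model. We define
\begin{equation}\label{eq-def}
\chi_n=\sum_{u\in X_n}G_X(o,u),\qquad \gamma=\sup_{n\ge1}\chi_n^{1/n},\qquad N=\|G_Q\|_{\ell^2(Q)\to\ell^2(Q)}.
\end{equation}
We will see in Lemma \ref{lem-survival} that infinite clusters are present when $\gamma>1$. Our basic result concerns all other parameters.

\begin{theorem}\label{th-main}
For percolation and for the Ising model, if $\tau>0$ and $\gamma(\lambda,\tau)\le1$, then $N(\lambda,\tau)<\infty$.
\end{theorem}

The finiteness of $N$ is an open condition, so it survives for a while after $\gamma$ has passed $1$. For $\lambda<\lambda_c$, put
\[
\tau_c=\sup\{\tau:\gamma(\lambda,\tau)\le1\},\qquad \tau_2=\sup\{\tau:N(\lambda,\tau)<\infty\}.
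\]

\begin{theorem}\label{th-perc}
For percolation with $0\le\lambda<\lambda_c$ we have $0<\tau_c<\tau_2$. On each of the graphs $X$, $H$ and $Q$:

{\rm (i)} if $\tau<\tau_c$, then the clusters have uniformly bounded mean size;

{\rm (ii)} if $\tau_c<\tau<\tau_2$, then almost surely there are infinitely many infinite clusters.
\end{theorem}

Let $\mu^+$, $\mu^-$ and $\mu^f$ denote the plus, minus and free Ising states.

\begin{theorem}\label{th-ising}
For the Ising model with $0\le\lambda<\lambda_c$ we have $0<\tau_c<\tau_2$. On each of the graphs $X$, $H$ and $Q$:

{\rm (i)} if $\tau<\tau_c$, then the Gibbs state is unique;

{\rm (ii)} if $\tau_c<\tau<\tau_2$, then $\mu^+\ne\mu^-$, and $\mu^f$ is not a convex combination of $\mu^+$ and $\mu^-$.
\end{theorem}

\noindent{\bf Remark.} The use of the norm $N$ to prove non-uniqueness is due to Hutchcroft \cite{H1,H3}. From \cite{H2} we take the plan of obtaining information at criticality from Fekete's lemma and then improving it by a bootstrap. Two further steps replace transitivity. First, a configuration of width $R$ can be placed under the root at depth about $\log_2R$, and this costs only a factor $R^\varepsilon$ relative to the growth rate $\gamma$ (Proposition \ref{prop-key}). Secondly, as the vertices of a level are not equivalent, the two-point function could concentrate along a few rays. This is excluded by a counting argument (Lemma \ref{lem-spread}).

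\medskip

Section 2 collects the correlation inequalities and the estimates on two-point functions that we need. Theorem \ref{th-main} is proved in Section 3, and Theorems \ref{th-perc} and \ref{th-ising} in Section 4. Section 5 gives applications to the binary tiling of hyperbolic space and to the critical models. Section 6 records what remains open.

\section{\bf Two-point functions on quad-trees}

We treat the two models together. For a finite graph with edge set $E$ and parameters $p_e\in[0,1)$, the free random-cluster measure is
\[
\phi_E(\omega)\ \propto\ q^{k(\omega)}\prod_{e\in E}p_e^{\omega_e}(1-p_e)^{1-\omega_e},\qquad \omega\in\{0,1\}^E,
\]
where $k(\omega)$ is the number of clusters. We take $q=1$ for percolation and $q=2$ for the Ising model, and write $p_e=1-e^{-qJ_e}$. On $Q$, $p_e$ equals $\lambda$ or $\tau$ according to the type of $e$.

Sets of vertices are identified with the subgraphs they induce. For finite $\Lambda$ we have $G_\Lambda(x,y)=\phi_\Lambda(x\lra y)$ in both models, and for infinite $\Lambda$, $G_\Lambda$ is the increasing limit over finite subsets. We set $G_\Lambda(x,y)=0$ if $x$ or $y$ is outside $\Lambda$.

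The following facts hold on every finite graph for $q=1,2$.

\medskip

\noindent (P1) The measure $\phi_E$ is stochastically increasing in each $p_e$. For $F\subset E$, the conditional law on $F$, given the states of the other edges, dominates $\phi_F$. In particular, if $F_1,\dots,F_k\subset E$ are disjoint, then on their union $\phi_E$ dominates $\phi_{F_1}\otimes\dots\otimes\phi_{F_k}$.

\smallskip

\noindent (P2) $G(x,z)\ge G(x,y)G(y,z)$.

\smallskip

\noindent (P3) Let $x\in V\subset\Lambda$ and $y\in\Lambda\setminus V$, and let $\partial V$ be the set of vertices of $V$ with a neighbor in $\Lambda\setminus V$. Then
\[
G_\Lambda(x,y)\le\sum_{w\in\partial V}G_V(x,w)G_\Lambda(w,y).
\]

\noindent (P4) For every edge $e=vw$,
\[
0\le\frac{\partial}{\partial J_e}G(x,y)\le G(x,v)G(w,y)+G(x,w)G(v,y).
\]

\medskip

For (P1), and for the FKG inequality which gives (P2), see \cite[Chapters 3, 4]{G}. For percolation, (P3) and (P4) follow from the van den Berg--Kesten inequality \cite{BK} and Russo's formula. For the Ising model they are the inequalities of Simon and Lieb \cite{S,Li} and of Lebowitz \cite{Le}. By monotone convergence, (P2) and (P3) also hold for infinite subsets of $Q$.

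A graph consisting of a single edge $e$ has that edge open with probability $t_e=p_e/(p_e+q(1-p_e))$. This equals $1-e^{-J_e}$ if $q=1$ and $\tanh J_e$ if $q=2$. In both cases
\begin{equation}\label{eq-t}
J_e\le(1+J_e)\,t_e .
\end{equation}
We write $t$ for the value of $t_e$ on a vertical edge. We also put $M=2^d$, let $\Delta=2^d+2d+1$ be the degree of $Q$, and set $C_1=2\Delta(1+\max\{J_h,J_v\})$. Unless stated otherwise, $\|\cdot\|$ is the operator norm on $\ell^2$.

Let $S=\sup_x\sum_yG_Q(x,y)$ be the operator norm of $G_Q$ on $\ell^\infty$. The first lemma is a known consequence of (P4) (see \cite{AN,H1}), and we include its short proof.

\begin{lemma}\label{lem-open}
The functions $1/N$ and $1/S$ of $(J_h,J_v)\in[0,\infty)^2$ are continuous. In particular, $N<\infty$ and $S<\infty$ are open conditions.
\end{lemma}

\begin{proof}
Let $\Lambda$ be finite, and let $A$ be its adjacency matrix. Increase the couplings linearly in $s\in[0,1]$, each by a total of at most $\eta$, and let $G_s$ be the two-point function on $\Lambda$. By (P4), $0\le\frac{d}{ds}G_s\le\eta\,G_sAG_s$ entrywise. For either norm, the Lipschitz function $f(s)=\|G_s\|$ therefore satisfies $f'\le\eta\Delta f^2$ almost everywhere. Hence $0\le1/f(0)-1/f(1)\le\eta\Delta$. Now let $\Lambda$ increase to $Q$.
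\end{proof}

\begin{lemma}\label{lem-cut}
Let $x\in V\subset\Lambda\subset Q$ and $y\in\Lambda$, and let $W$ be the set of vertices of $\Lambda\setminus V$ with a neighbor in $V$. Then
\[
G_\Lambda(x,y)\le G_V(x,y)+C_1\sum_{w\in W}G_\Lambda(x,w)G_\Lambda(w,y).
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is finite. Multiply the couplings of the edges $vw$, $v\in V$, $w\in W$, by $s\in[0,1]$. At $s=0$ the two-point function is $G_V(x,y)$. By (P4) and (P1), $G_\Lambda(x,y)-G_V(x,y)$ is at most
\[
\sum_{vw}J_{vw}\big(G_\Lambda(x,v)G_\Lambda(w,y)+G_\Lambda(x,w)G_\Lambda(v,y)\big).
\]
By (P1) and (P2), $t_{vw}G_\Lambda(\cdot,v)\le G_\Lambda(\cdot,w)$. The lemma follows from \eqref{eq-t}.
\end{proof}

We now bring in the geometry. Let $H_a=\bigcup_{n\ge a}L_n$. The shift $(n,x)\mapsto(n+a,x)$ is an isomorphism of $H$ onto $H_a$. The group $\Z^d$ acts on $H$ by $(n,x)\mapsto(n,x+2^ny)$, $y\in\Z^d$, and this action is transitive on $L_0$. For $j\ge0$, define
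\[
K_j(z,u)=G_H(z,u)\quad(z\in L_0,\ u\in L_j),\qquad \kappa_j=\sum_{u\in L_j}K_j(o,u).
\]
Using the shift, we also regard $K_j$ as the restriction of $G_{H_a}$ to $L_a\times L_{a+j}$.

\begin{lemma}\label{lem-rows}
Let $F\ge0$ be a $\Z^d$-invariant kernel on $L_0\times L_j$, with row sum $\sigma=\sum_uF(o,u)$. Then the column sums of $F$ are $2^j\Z^d$-periodic, and their total over a complete set of residues is $\sigma$. Moreover
\[
\|F\|\le\sigma\le M^{j/2}\|F\|.
\]
\end{lemma}

\begin{proof}
The first assertion follows from the invariance. In particular all row and column sums are at most $\sigma$, so $\|F\|\le\sigma$ by Schur's test.

For the last inequality we may assume, by truncation, that $F(o,\cdot)$ has finite support. Let $f$ be the indicator of a box of side $k$ in $L_0$, and let $g$ be the indicator of the set of $u\in L_j$ with $F(z,u)>0$ for some $z$ in the box. Then $\langle f,Fg\rangle=k^d\sigma$ and $\|f\|_2\|g\|_2\le(1+o(1))M^{j/2}k^d$ as $k\to\infty$.
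\end{proof}

\begin{lemma}\label{lem-K}
For $i\ge1$ and $j\ge0$ we have $K_{i+j}\le K_iK_j$ entrywise. Furthermore
\begin{equation}\label{eq-NS}
N\le C_1\Big(\sum_{j\ge0}\|K_j\|\Big)^2,\qquad S\le C_1\Big(\sum_{j\ge0}\kappa_j\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is (P3) with $\Lambda=H$, $V=H_i$, $x\in L_{i+j}$ and $y\in L_0$.

Define a kernel $K$ on $Q\times Q$ by $K(w,x)=G_{H_a}(w,x)$ for $w\in L_a$. Given $x,y\in Q$, let $b$ be the smaller of their levels. For $a<b$, Lemma \ref{lem-cut} gives
\[
G_{H_a}(x,y)-G_{H_{a+1}}(x,y)\le C_1\sum_{w\in L_a}K(w,x)K(w,y).
\]
Also $G_{H_b}(x,y)\le\sum_{w\in L_b}K(w,x)K(w,y)$, because $x$ or $y$ lies in $L_b$. Summing over $a$, we get $G_Q\le C_1K^*K$ entrywise.

Now $K$ is the sum over $j\ge0$ of a direct sum of copies of $K_j$. So $\|K\|\le\sum_j\|K_j\|$, and by Lemma \ref{lem-rows} the row and column sums of $K$ are at most $\sum_j\kappa_j$. This proves \eqref{eq-NS}.
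\end{proof}

Let $B(z,R)$ be the ball of radius $R$ about $z\in L_0$ in the graph metric of $H$, and put
\[
K_j^R(z,u)=G_{B(z,R)}(z,u)\quad(z\in L_0,\ u\in L_j),\qquad\kappa_j(R)=\sum_{u\in L_j}K_j^R(o,u).
\]
One step in $H$ moves the ancestor in $L_0$ by at most one unit. Hence
\begin{equation}\label{eq-ball}
u\in B(z,R)\quad\Longrightarrow\quad |\bar u-z|_\infty\le R,
\end{equation}
where $\bar u$ is the ancestor of $u$ in $L_0$. The next lemma says that $\kappa_j$ is captured by a ball of polynomial radius. It is a version of the fact that $\ell^2$-boundedness implies exponential decay \cite{H3}.

\begin{lemma}\label{lem-trunc}
Suppose that $N<\infty$. There is $C_2\ge1$, depending only on $d$ and on an upper bound for $C_1$, such that
\[
\kappa_j\le\kappa_j(R_j)+2^{-j-1}\quad(j\ge0),\qquad\text{where } R_j=C_2N^2(j+1).
\]
\end{lemma}

\begin{proof}
Note that $N\ge1$. Let $D=\lceil2N\rceil$, and let $G^{(m)}(x,y)$ equal $G_H(x,y)$ if $\dist_H(x,y)>mD$ and $0$ otherwise. Suppose $m\ge1$ and $\dist_H(x,y)>mD$. For $1\le i\le D$, (P3) applied to the ball of radius $i$ about $x$ gives
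\[
G_H(x,y)\le\sum_{w:\ \dist_H(x,w)=i}G_H(x,w)\,G^{(m-1)}(w,y).
\]
Averaging over $i$ yields $G^{(m)}\le D^{-1}G_HG^{(m-1)}$. Therefore $\|G^{(m)}\|\le2^{-m}N$.

By Lemma \ref{lem-cut}, $0\le K_j-K_j^{mD}\le C_1G^{(m)}G_H$ on $L_0\times L_j$. Lemma \ref{lem-rows} then gives
\[
\kappa_j-\kappa_j(mD)\le C_1M^{j/2}2^{-m}N^2 .
\]
Take $m=\lceil(1+d/2)j+\log_2(2C_1N^2)\rceil$. The right side is then at most $2^{-j-1}$, and $mD\le C_2N^2(j+1)$ for a suitable $C_2$. Since $\kappa_j(R)$ increases with $R$, the lemma follows.
\end{proof}

\section{\bf Proof of Theorem \ref{th-main}}

Throughout this section $\tau>0$, so that $t>0$. For $u\in Q$, let $X(u)$ be the \emph{cone} formed by $u$ and its descendants. It is a copy of $X$. If $u\in X_n$ is the ancestor of $w\in X_{n+m}$, then $G_X(o,w)\ge G_X(o,u)G_{X(u)}(u,w)$ by (P1) and (P2). Hence $\chi_{n+m}\ge\chi_n\chi_m$, and by Fekete's lemma
\begin{equation}\label{eq-fekete}
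\gamma=\lim_{n\to\infty}\chi_n^{1/n},\qquad\chi_n\le\gamma^n,\qquad Mt\le\gamma\le M.
\end{equation}

Let $X[n]=X_0\cup\dots\cup X_n$ and $\rho_n=\phi_{X[n]}(o\lra X_n)$. We first show that the probability of reaching depth $n$ is governed by the same rate $\gamma$.

\begin{lemma}\label{lem-survival}
If $0<\gamma_0<\gamma$ and $\gamma_0\le1$, then there is $c>0$ such that $\rho_\ell\ge c\gamma_0^\ell$ for all $\ell\ge0$. In particular, if $\gamma>1$ then $\inf_\ell\rho_\ell>0$.
\end{lemma}

\begin{proof}
Choose $k$ with $\chi_k>\gamma_0^k$, and then $h\ge0$ such that
\[
\beta:=\sum_{u\in X_k}G_{X[k+h]}(o,u)>\gamma_0^k .
\]
Let $b_n=\sum_{u\in X_n}G_{X[n]}(o,u)$. For $u\in X_{mk+h}$, apply (P2) along the ancestors of $u$ at the levels $0,k,\dots,mk$, and then along the last $h$ vertical edges. The copies of $X[k+h]$ rooted at the first $m$ of these ancestors lie in $X[mk+h]$. Summing over $u$, we obtain $b_{mk+h}\ge t^h\beta^m$. Taking $m$ large and $n=mk+h+1$, we get
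\[
\mu:=t\,b_{n-1}>\gamma_0^{\,n}.
\]

To each $v\in X$ whose level is a multiple of $n$, attach a block. It consists of the copy of $X[n-1]$ rooted at $v$, together with one vertical edge going down from each of its bottom vertices. The blocks are edge-disjoint. Give independent free random-cluster measures to all the copies of $X[n-1]$ and to all the single edges. The vertices of $X_{in}$ that are joined to $o$ through the blocks then form the $i$-th generation of a Galton--Watson process $(Z_i)$, with bounded offspring distribution of mean $\mu$. By (P1), $\rho_{in}\ge\mathbb P(Z_i>0)$.

If $\mu>1$, this probability is bounded below. If $\mu\le1$, then $\mathbb EZ_i^2\le C(i+1)\mu^i$, so
\[
\mathbb P(Z_i>0)\ge\frac{(\mathbb EZ_i)^2}{\mathbb EZ_i^2}\ge\frac{\mu^i}{C(i+1)}.
\]
In both cases $\rho_{in}\ge c\gamma_0^{in}$. Finally $\rho_{\ell+1}\ge t\rho_\ell$ by (P1), which handles the remaining $\ell$.
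\end{proof}

\begin{prop}\label{prop-key}
For integers $j,\ell\ge0$ and $R\le2^\ell$,
\begin{equation}\label{eq-key}
t^3\rho_\ell\,\kappa_j(R)\le\chi_{j+\ell+3}.
\end{equation}
Consequently, if $\gamma\le1$, then for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq-eps}
\kappa_j(R)\le C_\varepsilon R^\varepsilon\gamma^j\qquad(j\ge0,\ R\ge1).
\end{equation}
\end{prop}

\begin{proof}
Let $v=(2,(1,\dots,1))\in X_2$, whose cube lies in the interior of $[0,1]^d$. Put $a=\ell+3$. Give independent free random-cluster measures to the following disjoint sets of edges:

\smallskip
(a) each of the two vertical edges between $o$ and $v$;

(b) the copy of $X[\ell]$ rooted at $v$;

(c) each vertical edge between $X_{a-1}$ and $X_a$;

(d) the graph $Y$ induced on $X_a\cup\dots\cup X_{a+2^\ell}$.
\smallskip

\noindent By (P1), $G_X(o,u)$ is at least the probability that $o\lra u$ under this product measure $\mathbb P$.

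Suppose that the edges in (a) are open and that $v$ is joined to $X_{a-1}$ in (b). Select the lexicographically first vertex of $X_{a-1}$ so reached. If the edge to its first child is open, call this child $\zeta$. In all other cases leave $\zeta$ undefined. Then $\zeta$ is defined with probability $t^3\rho_\ell$, it is connected to $o$, and it is independent of the configuration in $Y$.

Every possible value $z$ of $\zeta$ has its coordinates in $[2^{\ell+1},2^{\ell+2})$, whereas $X_a$ corresponds to $[0,2^{\ell+3})^d$. By \eqref{eq-ball}, the ball $B_z$ of radius $R$ about $z$ in $H_a$ is contained in $Y$. Hence
\[
G_X(o,u)\ge\sum_z\mathbb P(\zeta=z)\,G_{B_z}(z,u),\qquad u\in X_{a+j}.
\]
For each such $z$ we have $\sum_{u\in X_{a+j}}G_{B_z}(z,u)=\kappa_j(R)$. Summing over $u$ gives \eqref{eq-key}.

Now let $\gamma\le1$. Take $\ell=\lceil\log_2R\rceil$, and apply Lemma \ref{lem-survival} with $\gamma_0=2^{-\varepsilon}\gamma$. By \eqref{eq-fekete} and \eqref{eq-key},
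\[
\kappa_j(R)\le\frac{\gamma^{j+\ell+3}}{c\,t^3\,2^{-\varepsilon\ell}\gamma^\ell}\le\frac{(2R)^\varepsilon\gamma^j}{c\,t^3}.\qedhere
\]
\end{proof}

The proposition controls the row sums of $K_j$. To make $\|K_j\|$ small, we must also show that the mass of a row is spread out. Let $g_j=\sup_uK_j(o,u)$. The forest argument below is the one used in Bondy's theorem on induced subsets \cite{Bo}.

\begin{lemma}\label{lem-spread}
Suppose that $N<\infty$. For every integer $r\ge1$ there is an integer $k\in[r,2r]$ with
\[
g_k^2\le\frac{\kappa_{3r+1}}{t\,r}.
\]
\end{lemma}

\begin{proof}
Since $\kappa_j\le M^{j/2}N<\infty$, the supremum $g_j$ is attained at some vertex $(j,x_j)$. Let $g=\min_{r\le j\le2r}g_j$, and let $e_1$ be the first unit vector.

Fix $j\in[r,2r]$ and put $i=3r-j\in[r,2r]$. For $\alpha=0,1$, consider
\[
u_\alpha=(j+1,\ 2x_j+\alpha e_1),\qquad w_\alpha=\big(3r+1,\ 2^i(2x_j+\alpha e_1)+x_i\big).
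\]
Here $u_\alpha$ is a child of $(j,x_j)$, and $G_{H_{j+1}}(u_\alpha,w_\alpha)=g_i$ by invariance. By (P1) and (P2), $G_H(o,w_\alpha)\ge g_j\,t\,g_i\ge tg^2$.

Thus for each $i\in[r,2r]$, the set $W=\{w\in L_{3r+1}:G_H(o,w)\ge tg^2\}$ contains two points which differ by $2^ie_1$. Join one such pair by an edge for each $i$. These $r+1$ edges contain no cycle, because a nonempty signed sum of distinct powers of $2$ is not zero. Hence $\#W\ge r+2$, and so $\kappa_{3r+1}\ge r\,tg^2$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{th-main}.} Fix couplings $(J_h,J_v)$ with $J_v>0$ and $\gamma\le1$. For $s\in[0,1]$, let $N(s)$ be the value of $N$ at the couplings $(sJ_h,sJ_v)$, and let
\[
s_1=\sup\{s\in[0,1]:N(s)<\infty\}.
\]
As $N(0)=1$, Lemma \ref{lem-open} gives $s_1>0$. We claim that $N(s)$ is bounded on $[s_1/2,s_1)$. Granting this, Lemma \ref{lem-open} shows first that $N(s_1)<\infty$ and then that $s_1=1$, which is the theorem.

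Let $s\in[s_1/2,s_1)$. From now on $N$, $t$, $K_j$, $\kappa_j$ and $g_j$ refer to the couplings $(sJ_h,sJ_v)$, and $C$ denotes various constants independent of $s$. On this range $t$ is bounded away from $0$, and $C_1,C_2$ can be taken independent of $s$. By monotonicity, \eqref{eq-eps} for the original couplings implies $\kappa_j(R)\le C_\varepsilon R^\varepsilon$ for all $s$. It suffices to consider those $s$ for which $N$ exceeds a large constant.

Put $r=\lceil N^{1/4}\rceil$. For $j\le4r$, the radius in Lemma \ref{lem-trunc} satisfies $R_j\le CN^3$. Taking $\varepsilon=1/150$ and using Lemmas \ref{lem-rows} and \ref{lem-trunc}, we obtain
\begin{equation}\label{eq-Theta}
\|K_j\|\le\kappa_j\le\Theta:=CN^{1/50},\qquad0\le j\le4r.
\end{equation}
Since $3r+1\le4r$, Lemma \ref{lem-spread} provides $k\in[r,2r]$ with $g_k\le C(\Theta/r)^{1/2}$.

We estimate $K_{2k}\le K_kK_k$ by Schur's test. The row sums of $K_kK_k$ equal $\kappa_k^2\le\Theta^2$. Its column sum at $w\in L_{2k}$ is
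\begin{equation}\label{eq-col}
\sum_{y\in L_k}c(y)K_k^{R_k}(y,w)+\sum_{y\in L_k}c(y)\big(K_k-K_k^{R_k}\big)(y,w),
\end{equation}
where $c(y)=\sum_{z\in L_0}K_k(z,y)$, and the kernels in \eqref{eq-col} are shifted to $L_k\times L_{2k}$.

For large $N$ we have $2R_k\le CN^3<2^r\le2^k$. By \eqref{eq-ball}, the vertices $y$ that contribute to the first sum are then pairwise incongruent modulo $2^k\Z^d$. By Lemma \ref{lem-rows}, that sum is at most $g_k\kappa_k$. In the second sum $c(y)\le\kappa_k$, and the column sums of $K_k-K_k^{R_k}$ are at most $2^{-k-1}$ by Lemmas \ref{lem-rows} and \ref{lem-trunc}. Therefore
\[
\|K_{2k}\|^2\le\Theta^3\big(g_k+2^{-k-1}\big)\le C\,\Theta^{7/2}r^{-1/2}\le CN^{7/100-1/8}.
\]
The exponent is negative, so $\|K_{2k}\|\le1/2$ for large $N$.

By Lemma \ref{lem-K} and \eqref{eq-Theta}, we now have $\|K_{2km+i}\|\le2^{-m}\Theta$ for $m\ge0$ and $0\le i<2k$. Hence
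\[
\sum_{j\ge0}\|K_j\|\le4k\Theta\le CN^{27/100},
\]
and \eqref{eq-NS} gives $N\le CN^{54/100}$. As $N$ is finite, it is bounded by a constant independent of $s$. This proves the claim and the theorem. \hfill$\Box$

\section{\bf The phase diagram}

We first describe the region $\gamma<1$, and show that $\gamma$ cannot stay equal to $1$ as $\tau$ increases.

\begin{prop}\label{prop-sharp}
Let $\tau>0$.

{\rm (i)} If $\gamma(\lambda,\tau)<1$, then $S(\lambda,\tau)<\infty$.

{\rm (ii)} If $\gamma(\lambda,\tau)=1$, then $\gamma(\lambda,\tau')>1$ for every $\tau'\in(\tau,1)$.
\end{prop}

\begin{proof}
In both cases $N<\infty$ by Theorem \ref{th-main}. Lemma \ref{lem-trunc} and \eqref{eq-eps} give $\kappa_j\le C(j+1)\gamma^j+2^{-j-1}$, and (i) follows from \eqref{eq-NS}.

For (ii), we first show that $\sum_n\chi_n=\infty$. By Lemma \ref{lem-K}, $\kappa_j^m\ge\kappa_{jm}\ge\chi_{jm}$ for $j,m\ge1$. Letting $m\to\infty$ gives $\kappa_j\ge1$, and so $\kappa_j(R_j)\ge1/2$. Let $\ell_j=\lceil\log_2R_j\rceil$. By \eqref{eq-key}, and Lemma \ref{lem-survival} with $\gamma_0=1/2$,
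\[
\chi_{j+\ell_j+3}\ge c\,2^{-\ell_j}\ge c'/(j+1).
\]
The indices $j+\ell_j+3$ are distinct, so the series diverges.

Define $\tau''$ by $1-\tau'=(1-\tau)(1-\tau'')$. A vertical edge with parameter $\tau'$ is equivalent to two parallel edges, an \emph{old} one with parameter $\tau$ and a \emph{new} one with parameter $\tau''$. We call the horizontal edges old as well. Let $\delta>0$ be the value of $t_e$ for a new edge. Since $\sum_n\chi_n=\infty$, we can fix $n_0$ so that, at $(\lambda,\tau)$,
\[
\sum_uG_{X[n_0]}(o,u)\ge4/\delta .
\]

Let $m\ge n>n_0$, and consider the model at $(\lambda,\tau')$ on $X[m]$, with the vertical edges doubled. Let $\mathcal C$ be the set of vertices joined to $o$ by open old edges of $X[n_0]$. By (P1), $\mathbb E\,\#\mathcal C\ge4/\delta$. Call a vertex $v$ \emph{free} if its parent is in $\mathcal C$ and $X(v)\cap\mathcal C=\emptyset$. Distinct free vertices have disjoint cones, and their levels lie in $[1,n_0+1]$.

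We claim that there are at least $\#\mathcal C/2$ free vertices. Indeed, the vertices of $X$ whose cones meet $\mathcal C$ form a finite rooted tree $T\supset\mathcal C$. A vertex of $\mathcal C$ with no free child has at least two children in $T$. There are fewer such vertices than leaves of $T$, and every leaf lies in $\mathcal C$ and has a free child. The claim follows.

The set $\mathcal C$ is determined by the old edges that touch it. Given $\mathcal C$ and a free vertex $v$, apply (P1) to the new edge above $v$ together with the edges of $X(v)\cap X[m]$. We find that $u\in X(v)\cap X_n$ is connected to $o$ with conditional probability at least $\delta\,G'_{X(v)\cap X[m]}(v,u)$, where the prime refers to $(\lambda,\tau')$. Sum over $u$ and $v$, take expectations, and let $m\to\infty$. This yields
\[
\chi'_n\ge2\min_{1\le j\le n_0+1}\chi'_{n-j},\qquad n>n_0 .
\]
Hence $\gamma(\lambda,\tau')\ge2^{1/(n_0+1)}>1$.
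\end{proof}

\begin{lemma}\label{lem-thresholds}
Let $\lambda<\lambda_c$. For both models, $0<\tau_c<\tau_2$ and $\gamma(\lambda,\tau_c)\le1$. If $\tau<\tau_c$, then $S<\infty$. If $\tau_c<\tau<\tau_2$, then $N<\infty$ and $\theta:=\inf_\ell\rho_\ell>0$.
\end{lemma}

\begin{proof}
At $\tau=0$ the levels are independent copies of $\Z^d$. So $S(\lambda,0)$ is the susceptibility of $\Z^d$, which is finite for $\lambda<\lambda_c$ by \cite{AB,ABF}. By Lemma \ref{lem-open}, $S<\infty$ for small $\tau$, and then $\gamma\le1$. Thus $\tau_c>0$. Also $\tau_c<1$, since $\gamma\ge Mt$ and $t\to1$ as $\tau\to1$.

By \eqref{eq-def}, $\gamma$ is a supremum of continuous nondecreasing functions of the parameters. It is therefore nondecreasing and lower semicontinuous, and $\gamma(\lambda,\tau_c)\le1$. By Theorem \ref{th-main}, $N(\lambda,\tau_c)<\infty$, and Lemma \ref{lem-open} gives $\tau_2>\tau_c$.

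For $0<\tau<\tau_c$, Proposition \ref{prop-sharp}(ii) forces $\gamma<1$, and then $S<\infty$ by part (i). For $\tau_c<\tau<\tau_2$ we have $N<\infty$ and $\gamma>1$, so $\theta>0$ by Lemma \ref{lem-survival}.
\end{proof}

In the next two proofs, $\Lambda$ is any one of $X$, $H$ and $Q$. Note that $G_\Lambda\le G_Q$, and that $\Lambda$ contains the cone of each of its vertices.

\medskip

\noindent{\bf Proof of Theorem \ref{th-perc}.} The inequalities $0<\tau_c<\tau_2$ and part (i) are contained in Lemma \ref{lem-thresholds}.

Let $\tau_c<\tau<\tau_2$. The $M^n$ vertices of $X_n$ have disjoint cones, and each is connected to infinity within its own cone with probability at least $\theta$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely at least $\theta M^n/2$ of them lie in infinite clusters for all large $n$.

Let $Y_n$ be the number of ordered pairs in $X_n\times X_n$ that are connected in $\Lambda$. Then
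\[
\mathbb EY_n=\langle\mathbf 1_{X_n},G_\Lambda\mathbf 1_{X_n}\rangle\le NM^n,
\]
so almost surely $Y_n\le n^2M^n$ for all large $n$. By the Cauchy--Schwarz inequality, the number of infinite clusters that meet $X_n$ is at least
\[
(\theta M^n/2)^2/Y_n\ge\theta^2M^n/(4n^2),
\]
which tends to infinity. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th-ising}.} Again $0<\tau_c<\tau_2$ by Lemma \ref{lem-thresholds}. Let $V\subset\Lambda$ be finite and $x\in V$. The magnetization $\langle\sigma_x\rangle_V^+$ with plus boundary condition is the two-point function between $x$ and the vertex obtained by contracting $\Lambda\setminus V$. It converges to $\mu^+(\sigma_x)$ as $V$ increases to $\Lambda$.

Let $\tau<\tau_c$, and let $V$ be the ball of radius $R$ about $x$ in $\Lambda$. By (P3), applied in the contracted graph,
\[
\langle\sigma_x\rangle_V^+\le\sum_{w:\ \dist_\Lambda(x,w)=R}G_\Lambda(x,w).
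\]
The right side tends to $0$ as $R\to\infty$, because $S<\infty$. So $\mu^+(\sigma_x)=0$ for every $x$, which is equivalent to uniqueness of the Gibbs state.

Let $\tau_c<\tau<\tau_2$. Given $V$, choose $\ell$ so large that the descendants of $x$ at depth $\ell$ lie outside $V$. Since the wired measure dominates the free one \cite[Chapter 4]{G}, we have $\langle\sigma_x\rangle_V^+\ge\rho_\ell\ge\theta$. Hence $\mu^+(\sigma_x)\ge\theta$ for all $x$, and $\mu^+\ne\mu^-$. By the FKG inequality and spin-flip symmetry,
\[
\mu^+(\sigma_o\sigma_y)=\mu^-(\sigma_o\sigma_y)\ge\theta^2\qquad(y\in\Lambda).
\]
On the other hand, $\sum_y\mu^f(\sigma_o\sigma_y)^2\le N^2$. So $\mu^f$ is not a convex combination of $\mu^+$ and $\mu^-$. \hfill$\Box$

\section{\bf Applications}

We first consider equal parameters. In the upper half-space model of $\mathbb H^{d+1}$, the boxes
\[
2^{-n}(x+[0,1]^d)\times[2^{-n-1},2^{-n}],\qquad(n,x)\in\Z\times\Z^d,
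\]
are congruent. They form the \emph{binary tiling} of B\"or\"oczky \cite{B}, and $Q$ is its face-adjacency graph. For $d=1$, $X$ is the enhanced binary tree, whose two percolation transitions were studied numerically in \cite{NH}.

\begin{theorem}
Let $d\ge1$ and $\lambda=\tau=p$. For each of the two models there are $0<p_c<p_2$ such that conclusion {\rm (i)} of Theorem \ref{th-perc}, respectively Theorem \ref{th-ising}, holds for $p<p_c$, and conclusion {\rm (ii)} holds for $p_c<p<p_2$. In particular, bond percolation on the binary tiling of $\mathbb H^{d+1}$ has a non-uniqueness phase.
\end{theorem}

\begin{proof}
Let $p_c=\sup\{p:\gamma(p,p)\le1\}$ and $p_2=\sup\{p:N(p,p)<\infty\}$. Since $S(0,0)=1$, the proof of Lemma \ref{lem-thresholds} gives $0<p_c<p_2$ and $\gamma(p_c,p_c)\le1$. For $0<p<p_c$ we have $\gamma(p,p_c)\le1$, so Proposition \ref{prop-sharp} gives $\gamma(p,p)<1$ and $S(p,p)<\infty$. For $p_c<p<p_2$ we have $N<\infty$ and $\theta>0$. The proofs of Theorems \ref{th-perc} and \ref{th-ising} use only these facts.
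\end{proof}

The second application concerns the critical curve. The finiteness of the bubble and triangle diagrams is the classical hypothesis for mean-field critical behavior (see \cite{AN} for percolation). Here it holds without a small parameter, even when $\Z^d$ itself is below its upper critical dimension.

\begin{theorem}
{\rm (i)} Let $\lambda<\lambda_c$ and $\tau=\tau_c$. For both models,
\[
\sup_x\sum_yG_Q(x,y)^2<\infty,\qquad\sup_x\sum_{y,z}G_Q(x,y)G_Q(y,z)G_Q(z,x)<\infty .
\]

{\rm (ii)} Let $d\ge2$ and $\lambda_c\le\lambda<1$. Then $\gamma(\lambda,\tau)>1$ for every $\tau>0$. Hence on $X$, percolation has an infinite cluster, and the Ising model has $\mu^+\ne\mu^-$.
\end{theorem}

\begin{proof}
The sums in (i) are at most $N^2$ and $N^3$, and $N(\lambda,\tau_c)<\infty$.

For (ii), Lemma \ref{lem-rows} with $j=0$ shows that $N$ is at least the susceptibility of $\Z^d$. This is infinite for $\lambda\ge\lambda_c$ (see \cite{AN,S}). So $\gamma>1$ by Theorem \ref{th-main}, and $\theta>0$ by Lemma \ref{lem-survival}. The conclusions follow as in Section 4.
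\end{proof}

Part (ii) shows that $\lambda<\lambda_c$ is the full range in which a disordered phase exists for some $\tau>0$.

\section{\bf Remarks}

The number $\tau_2$ is only a lower bound for the end of the intermediate phase. At $\lambda=0$, for instance, the graph is a forest and percolation never has a unique infinite cluster for $\tau<1$. On the other hand $\chi_n\le M^{n/2}N$, so $N<\infty$ forces $\gamma\le2^{d/2}$, and hence $\tau_2\le2^{-d/2}$. We do not determine the curve at which uniqueness begins. Our proof also gives no explicit bound on $\tau_2-\tau_c$, since the constant in Lemma \ref{lem-survival} comes from a limit.

Augmented trees can be defined for other self-similar sets, such as the Sierpi\'nski carpet. Inequality \eqref{eq-fekete} and Lemma \ref{lem-survival} use only the fact that all cones are copies of $X$. Proposition \ref{prop-key} uses more: the ball of radius $R$ in $H_a$ looks the same from every vertex of $L_a$. This fails for the carpet, and we do not know whether Theorem \ref{th-main} holds there.

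Finally, the restriction to $q=1,2$ enters only through (P3) and (P4), and through the known behavior of the two models on $\Z^d$. The Potts models with $q\ge3$ would need a different argument.

\end{document}
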